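# An Approximation Scheme for Capacitated Covering in Geometric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of covering points with as few balls as possible from a given family. Each ball may be chosen once and may serve at most a prescribed number of points. In $\mathbb R^d$, Bandyapadhyay, Bhowmick, Inamdar and Varadarajan obtained an $O(\epsilon^{-4d}\log(1/\epsilon))$-approximation with balls expanded by a factor $1+\epsilon$, provided that capacities are monotonic in the radii.

We give a polynomial-time $(1+\epsilon)$-approximation with the same expansion. It allows arbitrary radii and arbitrary capacities, never exceeds a capacity, and works in every metric of bounded doubling dimension. We also show that the expansion is necessary. Without it, the problem is APX-hard already for disks of equal capacity in the plane, where the uncapacitated problem has a PTAS.

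## 1 Introduction

The input to our problem is a set $P$ of $n$ points and a set $\mathcal B$ of balls in a metric space. A ball $b$ has a radius $r_b$ and an integer *capacity* $U_b$. A solution selects a subset of $\mathcal B$ and assigns every point to a selected ball containing it, with at most $U_b$ points assigned to $b$. The capacities are *hard*: no ball can be selected twice. Let $\mathrm{OPT}$ be the minimum number of balls in a solution.

Following Bandyapadhyay et al. [2], we write ECC (*Euclidean Capacitated Covering*) for the version in fixed-dimensional Euclidean space with equal capacities. We write EMCC for its *monotonic* generalization, in which a larger ball never has a smaller capacity. We consider the more general *Doubling Capacitated Covering* (DCC) problem, where the capacities are arbitrary and the metric has bounded doubling dimension. An $(\alpha,\beta)$-approximation selects at most $\alpha\cdot\mathrm{OPT}$ balls and may multiply their radii by $\beta$. The optimum is measured without expansion.

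Without capacities, approximation schemes are well understood. Hochbaum and Maass [19] gave a PTAS when all unit balls are available, and Mustafa and Ray [22] gave one for an arbitrary family of disks in the plane. In three dimensions the problem is APX-hard [8], but Har-Peled and Lee [16] obtained a $(1+\epsilon,1+\epsilon)$-approximation in every fixed dimension.

With capacities, much less is known. Wolsey's greedy algorithm [25] has ratio $O(\log n)$, and Ghasemi and Razzazi [15] gave a PTAS when all unit balls are available with a common capacity. For a given family of balls, the best bi-criteria result we know is the $(O(\epsilon^{-4d}\log(1/\epsilon)),1+\epsilon)$-approximation for EMCC in [2]. Its cost grows as the expansion shrinks, and it depends on monotonicity. This leaves two basic questions. Does the theorem of Har-Peled and Lee survive hard capacities? Does the theorem of Mustafa and Ray?

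**Related Work.** In general metrics with monotonic capacities, a constant approximation is possible with expansion $9$ [2], later improved to $5$ [3]. No constant expansion permits a PTAS there [2]. Chuzhoy and Naor [9] studied set cover and vertex cover with hard capacities. Berman et al. [6] treated soft capacities, where sets may be copied. Becker [4] gave approximation schemes on planar graphs with bounded capacities and demands.

### 1.1 Our Results and Contributions

We answer the first question positively and the second negatively.

- For every fixed $\epsilon>0$, DCC has a deterministic polynomial-time $(1+\epsilon,1+\epsilon)$-approximation (Theorem 1). This includes ECC and EMCC in every fixed dimension.
- There is an $\epsilon_0>0$ for which a $(1+\epsilon_0,1)$-approximation for ECC in the plane is NP-hard (Theorem 2).

For small $\epsilon$, a $(1,1+\epsilon)$-approximation is NP-hard even without capacities, by the inapproximability of planar $k$-center [12]. Thus neither relaxation in Theorem 1 can be removed. We make no attempt to optimize the running time, whose exponent is a very large function of $\epsilon$ and the dimension.

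Separator-based local search [18, 22] compares two solutions piece by piece and pays for extra copies of the objects on the boundaries. Hard capacities forbid such copies. Moreover, a newly opened ball may help only through a long sequence of reassignments.

Our algorithm therefore keeps spare capacity at a sparse set of *hubs* and rewards it through a concave function. A long reassignment can be cut at a hub, so that one move deposits capacity there and another withdraws it. The reward prices the two operations almost equally, whatever their magnitudes. The search itself can create new routes around the hubs, and we control these by modifying the solution used for comparison.

The ingredients we borrow are net trees [17], separator arguments for local search [18, 22], path decompositions as used for capacitated facility location [21], and non-oblivious local search [14, 20].

**Hardness.** Disks with hard capacities can encode vertex cover on a union of logarithmically many non-crossing matchings between two rows of vertices. We show that vertex cover is APX-hard on such graphs by running Dinur's gap amplification [10] in a way that preserves a cyclic symmetry. The resulting instances have a capacity polynomial in $n$ and disks of very different sizes. They leave open the cases of constant capacity and of unit disks.

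Section 2 reformulates the problem in terms of flows. Section 3 describes and analyzes the algorithm. The hardness proof is in Appendix A.

## 2 Flow Relaxation for DCC

Fix $0<\epsilon\le 1/20$. Suppose that every ball of the metric can be covered by $2^d$ balls of half its radius. In Sections 2 and 3, a *constant* depends only on $\epsilon$ and $d$. We assume that the instance is feasible, that every ball contains a point, and that $U_b\le n$. We also assume that radii are positive, since a zero radius can be replaced by a third of the least positive distance.

**The tree.** Let $V$ be the set of locations of points and centers. The *level* $\ell_b$ of a ball $b$ is the integer satisfying $2^{\ell_b+2}\le\epsilon r_b<2^{\ell_b+3}$. Take a range of levels that contains every $\ell_b$, such that $2^\ell$ is below the least positive distance at the lowest level and above the diameter of $V$ at the highest. The number of levels is polynomial in the input length.

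The *nodes* of level $\ell$ form a maximal subset of $V$ with pairwise distances at least $2^\ell$. Each node below the top level chooses a parent at level $\ell+1$ within distance $2^{\ell+1}$. This defines a tree whose lowest level is $V$. A node of level $\ell$ is within distance $2^{\ell+1}$ of all its descendants.

The *ports* of $b$ are the level-$\ell_b$ ancestors of the points in $b$. They lie within distance $w2^{\ell_b}$ of its center, where $w=8/\epsilon+2$. By the doubling property, a ball has at most $c$ ports for a constant $c\geq1$. Every point of $b$ lies below a port. Conversely, every point below a port is within distance $(1+\epsilon)r_b$ of the center. For $R\subseteq\mathcal B$, let $G(R)$ be the graph consisting of the tree and one vertex for each ball of $R$, adjacent to its ports.

**Flows.** Let $Z$ be a set of tree nodes, called *hubs*. A *flow for* $S\subseteq\mathcal B$ is a nonnegative integral flow on the following arcs:

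- an arc of capacity $U_b$ from a source $\sigma$ to each $b\in S$, whose flow is the *load* of $b$;
- uncapacitated arcs from each ball of $S$ to its ports, and from each node to its children;
- an uncapacitated arc from each hub $z$ to $\sigma$, whose flow $s_z$ is the *surplus* at $z$.

Each node of the lowest level absorbs one unit for each point located there. Flow is conserved at all other nodes and at the balls.

Call $S$ *feasible* if it has a flow. It then also has a flow with zero surplus, which gives an assignment that respects the capacities and has expansion $1+\epsilon$. Every solution of the original instance is feasible in this sense.

**Lemma 1.** *Let $\phi$ and $\psi$ be flows for $S$ and $S'$. Then $\psi-\phi$ is a sum of at most $c|S\cup S'|+|Z|$ simple cycles with positive integer amounts. Each cycle traverses an arc forwards only if $\psi>\phi$ on it, and backwards only if $\psi<\phi$ on it.*

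*Proof.* The difference is a circulation. The underlying graph is connected, and its cycle space has dimension at most $c|S\cup S'|+|Z|$. A nonzero circulation contains a cycle that follows its signs. Subtract the largest possible multiple of this cycle. An arc of the cycle leaves the support, so the dimension of the cycle space of the support drops. Repeat. ∎

We regard the cycles through $\sigma$ as paths from $\sigma$ to $\sigma$ and call them *exchange paths*. An exchange path *starts* at a ball whose load it raises or at a hub whose surplus it lowers. It *ends* at a ball whose load it lowers or at a hub whose surplus it raises. We use three consequences of the sign condition.

1. Adding any subcollection of the cycles to $\phi$ leaves every arc between its values in $\phi$ and $\psi$.
2. A ball of $S'\setminus S$ can occur only as a start, and a ball of $S\setminus S'$ only as an end. The paths starting or ending at such a ball carry its entire load.
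3. Suppose a path of amount $x$ visits a hub $z$. We may add just its prefix up to $z$ and raise $s_z$ by $x$. Alternatively, we may add just its suffix from $z$ and lower $s_z$ by $x$. Conservation is preserved, and statement 1 remains true for all arcs other than the surplus arcs.

**Lemma 2.** *For every $0<\delta<1$ there is an integer $r(\delta)$, depending only on $\delta,\epsilon,d$, with the following property. Given $R\subseteq\mathcal B$, one can find in polynomial time a set $Y$ of at most $\delta|R|$ tree nodes such that every component of $G(R)-Y$ contains at most $r(\delta)$ balls.*

*Proof.* We use integers $q\ge w$ and $k$, fixed below, and retire the balls in groups. Let $R'$ be the set of remaining balls.

While $|R'|\ge k$, choose the lowest level $\ell$ for which some $x\in V$ is within distance $q2^\ell$ of the centers of at least $k$ remaining balls of level at most $\ell$. The top level qualifies, so $\ell$ exists. Let $R^-$ consist of the remaining balls of level less than $\ell$ whose centers are within distance $4q2^\ell$ of $x$. This region is covered by $2^{4d}$ sets of diameter at most $q2^{\ell-1}$. The minimality of $\ell$ therefore gives $|R^-|\le2^{4d}k$.

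For a ball of level at most $\ell$, call the level-$\ell$ ancestors of its ports its *anchors*. They are within distance $w2^\ell$ of its center. For an integer $\rho\in[2q,3q]$, let $I_\rho$ be the set of level-$\ell$ nodes within distance $\rho2^\ell$ of $x$. A remaining ball of level less than $\ell$ with an anchor in $I_\rho$ belongs to $R^-$. It is *split* if it also has an anchor outside $I_\rho$. Each ball is split for at most $2w+1$ values of $\rho$, so some $\rho$ splits at most $(2w+1)|R^-|/q$ balls.

Add $I_\rho$ and all ports of the split balls to $Y$. This adds at most
$$O(q)^d+c(2w+1)2^{4d}k/q\le\delta k$$
nodes, if we choose first $q$ and then $k$ large enough. Retire the remaining balls of level less than $\ell$ that have an anchor in $I_\rho$, and those of level $\ell$ that have all their ports in $I_\rho$. This group includes the at least $k$ balls that determined $x$. Hence $|Y|\le\delta|R|$ at the end.

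In $G(R')-Y$, the split balls and the retired balls of level $\ell$ are isolated. The other retired balls are attached only to proper descendants of $I_\rho$, and no unretired ball is attached to these descendants. So a component of $G(R')-Y$ that contains a ball of this group contains only balls of this group, and at most $2^{4d}k$ of them.

The fewer than $k$ balls left at the end form the last group. For a component of $G(R)-Y$, apply the preceding paragraph to the earliest group that it meets. This proves the lemma with $r(\delta)=2^{4d}k$. ∎

## 3 The Algorithmic Framework

The algorithm maintains a feasible set $L$, initially $\mathcal B$, and repeatedly tries to replace it by a smaller one. An *attempt* has two steps, Preprocessing and the Main Search, and is governed by an integer parameter $D\ge1$. Throughout, $K=|L|$. Put
$$J=\lceil4c/\epsilon\rceil,\qquad \theta=\frac{\epsilon}{4c},\qquad \lambda=\frac{\epsilon}{D},\qquad \omega=\epsilon^2\lambda\theta .$$
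Starting with $W_1=1$, define for $j=1,\dots,J$
$$\delta_j=\frac{\omega}{JW_j},\qquad r_j=r(\delta_j),\qquad t_j=r\Big(\frac{\epsilon}{3r_j}\Big),\qquad W_{j+1}=W_j+\Big\lceil\frac{16t_j}{\epsilon\theta}\Big\rceil .$$
Let $t=\max_jt_j$ and $D^+=D+\lceil2c^2\max_jr_j/\epsilon\rceil$. The parameters we try are $D_1,\dots,D_J$, where $D_1=1$ and $D_{i+1}=D_i^+$. All these numbers are constants.

### 3.1 The Preprocessing Step

For each $j\in\{1,\dots,J\}$, apply Lemma 2 to $L$ with $\delta_j$, obtaining a set $Z_j$. The hubs are $Z=\bigcup_jZ_j$, and a hub $z$ has *weight* $W(z)=\sum_{j:z\in Z_j}W_j$. Thus
$$|Z|\le\sum_{z\in Z}W(z)\le\omega K. \tag{1}$$

Let $H(s)=1+\frac12+\dots+\frac1s$, with $H(0)=0$. The *reward* of a flow is $\sum_zW(z)H(s_z)$. For feasible $S$, let $g(S)$ be the largest reward of a flow for $S$. It is computed by a minimum-cost flow, after replacing the surplus arc of $z$ by $n|\mathcal B|$ unit arcs with profits $W(z)/1,W(z)/2,\dots$.

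We now stock the hubs. Start with $A=\emptyset$ and perform the following operations as long as either is possible.

- Add a ball outside $L\cup A$ to $A$ if this raises $g(L\cup A)$ by more than $\epsilon/2$.
- Delete a ball from $A$ if this lowers $g(L\cup A)$ by less than $\epsilon/4$.

Each operation raises $g(L\cup A)-\frac38\epsilon|A|$ by at least $\epsilon/8$. This quantity has polynomially bounded range, so the process takes polynomial time. Let $S_0=L\cup A$ be the result.

**Lemma 3.** $|A|<\epsilon\lambda K/2$.

*Proof.* Let $\phi$ attain $g(S_0)$, with surpluses $s_z$. Let $\psi$ be a flow for $L$ with zero surplus, and decompose $\psi-\phi$. For $a\in A$, adding all exchange paths that end at $a$ turns $\phi$ into a flow for $S_0\setminus\{a\}$. Suppose this lowers $s_z$ by $q_{az}$. Then $\sum_aq_{az}\le s_z$.

At most $|Z|$ balls $a$ have $q_{az}>s_z/2$ for some $z$. For every other $a\in A$, the stopping rule gives
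$$\frac\epsilon4\le\sum_z\frac{W(z)q_{az}}{s_z-q_{az}+1}\le\sum_z\frac{2W(z)q_{az}}{s_z+1}.$$
Summing over these balls and using (1), we obtain $|A|\le\omega K+8\omega K/\epsilon\le9\theta\epsilon\lambda K$. Finally, $\theta\le1/80$. ∎

**Lemma 4.** *Every feasible $S$ satisfies $g(S)\le g(S_0)+\frac\epsilon2|S\setminus S_0|$.*

*Proof.* Let $\phi$ and $\psi$ attain $g(S_0)$ and $g(S)$. In the decomposition of $\psi-\phi$, let $f_b$ be the sum of the paths starting at $b\in S\setminus S_0$, and let $f_0$ be the sum of all other cycles.

Since $\phi+f_0$ is a flow for $S_0$, adding $f_0$ does not raise the reward. Since $\phi+f_b$ is a flow for $S_0\cup\{b\}$, adding $f_b$ raises it by at most $\epsilon/2$. All changes to a given surplus have the same sign. By the concavity of $H$, their joint effect on the reward is at most the sum of their separate effects. ∎

### 3.2 The Main Search Step

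The search uses the potential $\Phi(S)=|S|-g(S)$. A *move* replaces $S$ by a feasible set $S'=(S\setminus S^-)\cup S^+$, where $S^-\subseteq S$, $S^+\cap S=\emptyset$ and $|S^-|+|S^+|\le t$. It is *improving* if
$$\Phi(S')<\Phi(S)-\epsilon|S^+|.$$

Starting from $S_0$, we perform improving moves. Let $M$ be the sum of $|S^+|$ over the moves made so far. We stop as soon as $M\ge\lambda K$ or no improving move exists, and return the current set $S$. A move that does not increase $M$ decreases $|S|$, so the search takes polynomial time.

**Lemma 5.** *If the search stops with $M\ge\lambda K$, then $|S|<K$. Otherwise $S$ has no improving move and $|S\setminus L|\le2\lambda K$.*

*Proof.* We have $\Phi(S)\le\Phi(S_0)-\epsilon M$ and $|S\setminus S_0|\le M$. Lemma 4 gives $|S|\le K+|A|-\epsilon M/2$. Both assertions now follow from Lemma 3. ∎

The algorithm makes an attempt with each of $D_1,\dots,D_J$. If some attempt returns fewer than $K$ balls, it replaces $L$ by that set and repeats. Otherwise it outputs $L$. There are at most $|\mathcal B|$ replacements.

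### 3.3 The Analysis of the Search

Let $O$ be an optimal solution of the original instance. We may assume that $|O|=\mathrm{OPT}\le K$.

The hubs separate the balls of $L$, but the search also opens balls outside $L$. If such a ball belongs to $O$, exchange paths can pass through it and bypass the hubs. The next lemma replaces $O$ by a solution that has very few balls of this kind.

**Lemma 6.** *There is a $D\in\{D_1,\dots,D_J\}$ with the following property. For every $S$ with $|S\setminus L|\le2\lambda K$, there is a feasible $O^*\subseteq L\cup O$ such that*
$$|O^*|\le\mathrm{OPT}+3\epsilon K\qquad\text{and}\qquad|(O^*\cap S)\setminus L|\le2cK/D^+ .$$

*Proof.* Take flows $\phi$ for $L$ and $\psi$ for $O$ in the network without hubs. Decompose $\psi-\phi$ into at most $2cK$ cycles. For $b\in O\setminus L$, let $\Gamma(b)$ be the set of balls in $L\setminus O$ at which the paths starting at $b$ end. Then $\sum_b|\Gamma(b)|\le2cK$.

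For any $F\subseteq O\setminus L$, the set $(O\setminus F)\cup\bigcup_{b\in F}\Gamma(b)$ is feasible. A flow for it is obtained by subtracting from $\psi$ all paths that start in $F$.

By averaging, there is an $i\le J$ for which the balls with $D_i<|\Gamma(b)|\le D_{i+1}$ contribute at most $2cK/J\le\epsilon K$ to $\sum_b|\Gamma(b)|$. Set $D=D_i$. Given $S$, let
$$F=\{b\in(O\cap S)\setminus L:|\Gamma(b)|\le D^+\},$$
and let $O^*$ be the corresponding feasible set. We have added at most $2\lambda K\cdot D+\epsilon K=3\epsilon K$ balls, all from $L$. Every ball of $(O^*\cap S)\setminus L$ has $|\Gamma(b)|>D^+$, which gives the second bound. ∎

**Lemma 7.** *Let $D$ be as in Lemma 6. If a feasible set $S$ has no improving move and $|S\setminus L|\le2\lambda K$, then $|S|\le\mathrm{OPT}+18\epsilon K$.*

*Proof.* Take $O^*$ from Lemma 6 and put $X=(O^*\cap S)\setminus L$. Note that $|O^*|\le2K$ and $|S\cup O^*|\le3K$. Let $\phi$ attain $g(S)$, with surpluses $s_z$, and let $\psi$ be a flow for $O^*$ with zero surplus. Decompose $\psi-\phi$ and consider only the exchange paths that end in $S\setminus O^*$. There are at most $4cK$ of them.

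*Classifying the paths.* Paths that start at a hub are *hub paths*. The *rank* of any other path is the largest $j$ such that it visits $Z_j$, or $0$ if it visits no hub. Fix $j\in\{1,\dots,J\}$ such that at most $4cK/J\le\epsilon K$ paths have rank exactly $j$. Paths of smaller rank are *short*, and paths of larger rank are *long*. Short paths avoid $Z_j$. On each long path, mark one hub of weight at least $W_{j+1}$.

A long path starts in $O^*\setminus S$. Otherwise, adding its prefix up to the marked hub would give a flow for $S$ with a larger reward than $\phi$.

*Pricing the long paths.* Let $\pi_z=W(z)/(s_z+1)$. A long path with amount $x$ and marked hub $z$ has *value* $\pi_zx$. We claim that the long paths starting at any one ball $b$ have total value at most $4$.

Open $b$ and add the prefixes of these paths, raising each $s_z$ by some $p_z$. This move is not improving, so
$$\sum_zW(z)\ln\Big(1+\frac{p_z}{s_z+1}\Big)\le\sum_zW(z)\big(H(s_z+p_z)-H(s_z)\big)\le1+\epsilon\le2 .$$
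Marked hubs have weight at least $3$, so $p_z/(s_z+1)\le e^{2/3}-1<1$. The claim follows from $\ln(1+x)\ge x/2$ on $[0,1]$. In particular, the total value of all long paths is at most $8K$.

*Forming pieces.* Apply Lemma 2 to $S\cup O^*$ with $\delta=\epsilon/(3r_j)$. Let $Y$ consist of the resulting nodes and all ports of balls in $X$. By the choice of $D^+$,
$$|Y|\le\frac{\epsilon K}{r_j}+\frac{2c^2K}{D^+}\le\frac{2\epsilon K}{r_j}.$$
The components of $G(S\cup O^*)-Y$ are the *pieces*. Each contains at most $t_j$ balls.

*Protecting balls.* We mark the following balls of $S\setminus O^*$ as *protected*. Our test moves will not remove them.

1. Balls outside $L$. There are at most $2\lambda K\le2\epsilon K$.
2. Ends of paths of rank $j$. There are at most $\epsilon K$.
3. Balls at which long paths of total value more than $8/\epsilon$ end. There are at most $\epsilon K$.
4. For each hub $z$, with $m_z$ hub paths starting there, the ends of the $\lceil\theta m_z\rceil$ of these paths that have the largest amounts. There are at most $4c\theta K+|Z|\le2\epsilon K$. The other hub paths from $z$ have total amount at most $(1-\theta)s_z$.
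5. Balls $a\in L$ at which a short path visiting $Y$ ends. There are at most $r_j|Y|\le2\epsilon K$.

To justify the last bound, let $y$ be the last node of $Y$ on such a path. The intermediate balls of the path lie in $S\cap O^*\subseteq L\cup X$. No ball of $X$ occurs after $y$, since it would be followed by one of its ports, which is in $Y$. The path also avoids $Z_j$. Hence $a$ lies in the component of $y$ in $G(L)-Z_j$, and that component has at most $r_j$ balls.

Altogether, at most $8\epsilon K$ balls are protected. From now on, ignore the paths that end at them. Every remaining short path lies in a single piece.

*The test moves.* For a piece $C$, let $S_C^+$ consist of its balls in $O^*\setminus S$, and let $S_C^-$ consist of its unprotected balls in $S\setminus O^*$. Add the following to $\phi$:

- the short paths and the hub paths that end in $S_C^-$;
- for each long path that ends in $S_C^-$, its suffix from the marked hub;
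- for each long path that starts in $S_C^+$, its prefix up to the marked hub.

The loads of $S_C^-$ become zero, and no ball outside $S\cup S_C^+$ is used. Every arc other than a surplus arc stays between its values in $\phi$ and $\psi$. The surplus at $z$ becomes $s_z+p_z-q_z-q'_z$, where $p_z$ comes from prefixes, $q_z$ from suffixes, and $q'_z$ from hub paths.

By the claim above and rule 3, $\sum_z\pi_zp_z\le4t_j$ and $\sum_z\pi_zq_z\le8t_j/\epsilon$. The quantities $p_z$ and $q_z$ vanish except at marked hubs, whose weights are at least $16t_j/(\epsilon\theta)$. Together with rule 4, this gives
$$p_z,\,q_z\le\tfrac\theta2(s_z+1),\qquad s_z+1-q_z-q'_z\ge\tfrac\theta2(s_z+1)>0 .$$
By integrality, $s_z-q_z-q_z'\ge0$. We have therefore constructed a flow for $S_C=(S\setminus S_C^-)\cup S_C^+$, and passing from $S$ to $S_C$ is a move.

Omitting the subscript $z$, the concavity of $H$ yields
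$$H(s+p-q-q')-H(s)\ \ge\ \frac p{s+p+[p=0]}-\frac q{s+1-q}-\frac{q'}{s+1-q-q'}\ \ge\ \frac{(1-\theta)p-(1+\theta)q-2q'/\theta}{s+1},$$
where the indicator $[p=0]$ only keeps the denominator positive. The move is not improving, and so
$$|S_C^-|\le(1+\epsilon)|S_C^+|+\sum_z\pi_z\Big((1+\theta)q_z-(1-\theta)p_z+\frac2\theta q'_z\Big). \tag{2}$$

*Summing over the pieces.* Each remaining long path contributes its value once to the terms $\pi_zp_z$ and once to the terms $\pi_zq_z$. These terms therefore total at most $2\theta\cdot8K\le4\epsilon K$. For each hub $z$, the amounts $q'_z$ over all pieces total at most $s_z$. By (1), they contribute at most $2\omega K/\theta\le\epsilon K$. Summing (2) gives
$$\sum_C|S_C^-|\le(1+\epsilon)|O^*\setminus S|+5\epsilon K.$$
Adding the balls of $S\cap O^*$ and the protected balls, we conclude that
$$|S|\le(1+\epsilon)|O^*|+13\epsilon K\le\mathrm{OPT}+18\epsilon K.\qquad∎$$

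When the algorithm terminates, the attempt with the parameter from Lemma 6 has returned a set $S$ with $|S|\ge K$. By Lemmas 5 and 7, $K\le\mathrm{OPT}+18\epsilon K$. Rescaling $\epsilon$ gives our main result.

**Theorem 1.** *For every fixed $\epsilon>0$ and $d$, there is a deterministic polynomial-time $(1+\epsilon,1+\epsilon)$-approximation algorithm for covering with balls of arbitrary radii and arbitrary hard capacities in metrics of doubling dimension $d$. In particular, there is one for ECC and EMCC in every fixed dimension.*

## Appendix A. Hardness of Approximation

We reduce in three stages: to constraint graphs with a cyclic symmetry, then to vertex cover in graphs laid out on two rows, and finally to ECC. Notation in this appendix is independent of Sections 2 and 3.

### A.1 Hardness of Cyclic Constraint Graphs

A *constraint graph* $G$ is a multigraph with a binary constraint over a fixed alphabet on each edge. Let $\mathrm{unsat}(G)$ be the least fraction of constraints violated by a labeling. We use the following results of Dinur [10]. The transformations in (b) and (c) preserve satisfiability.

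- **(a) Gap problem.** For some alphabet and some constant $\gamma_0>0$, it is NP-hard to distinguish $\mathrm{unsat}(G)=0$ from $\mathrm{unsat}(G)\ge\gamma_0$.
- **(b) Degree reduction.** Replace each vertex by one vertex for each incident half-edge. Join these by a constant-degree expander carrying equality constraints. The result is regular of constant degree, and $\mathrm{unsat}$ drops by at most a constant factor.
- **(c) Powering.** Suppose $G$ is regular of constant degree, has a loop at each vertex, and has a constant absolute spectral gap. For fixed $t$, one can construct a constraint graph $G^t$ on the same vertices, whose edges are the walks of length $t$. Its alphabet depends on $t$, and $\mathrm{unsat}(G^t)\ge\beta\sqrt t\min\{\mathrm{unsat}(G),1/t\}$, where $\beta>0$ is independent of $t$.
- **(d) Assignment testers.** For an absolute alphabet and an absolute $\kappa>0$, every Boolean circuit has a constraint graph whose vertices include its input bits, with two properties. Every accepted input extends to a satisfying labeling. If an input has relative distance $\rho$ from the accepted inputs, every extension violates at least a $\kappa\rho$ fraction of the constraints.

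Call a constraint graph *cyclic of width $s$* if its vertex set is $I\times\mathbb Z_N$ and its edges are given by $s$ triples $(i,i',a)$. Such a triple contributes the $N$ edges joining $(i,y)$ to $(i',y+a)$, for $y\in\mathbb Z_N$. The constraints on these edges may all differ.

**Lemma 8.** *For some constant $\gamma>0$, it is NP-hard to distinguish $\mathrm{unsat}=0$ from $\mathrm{unsat}\ge\gamma$ for cyclic constraint graphs of bounded degree, constant alphabet and width $(\log N)^{O(1)}$.*

*Proof.* We first obtain a gap of $\Omega(1/\log N)$ by routing, in the manner of [23]. Take a bounded-degree instance from (a) and (b). Identify its vertices with elements of $\mathbb Z_N$, where $N=2^k$ is the least sufficient power of two. Orient the edges and split them into $O(1)$ classes, each of which extends to a permutation of $\mathbb Z_N$.

By Beneš's theorem [5], such a permutation is an efficiently computable product of $2k-1$ stages. Each stage only exchanges numbers that differ in one fixed binary digit. For each class, add one copy of $\mathbb Z_N$ per stage. Starting from the original copy, join consecutive copies by the shifts $0$ and $\pm2^i$, where $i$ is the digit of the stage. Join the last copy to the original one by the shift $0$.

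Each original edge now has a route from its tail to its head, and the routes are edge-disjoint. Put the original constraint on the last edge of its route and equality on the earlier ones. Give unused edges trivial constraints. The width is $O(\log N)$ and the gap is $\Omega(1/\log N)$. By duplicating all triples, we may assume that the width is at least a large constant times $\log N$.

Next we describe a round of amplification that keeps the graph cyclic with the same $N$.

1. Apply (b), using the same expander for all vertices $(i,y)$ with the same $i$. The result is cyclic, say on $\{1,\dots,s\}\times\mathbb Z_N$, and $s$ is at least the previous width.

2. Choose $a_1,\dots,a_s\in\mathbb Z_N$ such that $\frac1s\sum_i\cos(2\pi a_i\chi/N)\le\frac12$ for all $\chi\ne0$. A random choice works by Hoeffding's inequality, as in [1], and conditional expectations find one in polynomial time. Add, with trivial constraints, the triples $(i,i,a_i)$ and the same constant-degree expander on each fiber $\{1,\dots,s\}\times\{y\}$. This is a replacement product [24].

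   To check its spectral gap, write a function $f$ of mean zero as $f_1+f_2$, where $f_1$ is constant on each fiber and $f_2$ has mean zero on each fiber. The squared differences of $f$ along fiber edges sum to $\Omega(\|f_2\|^2)$. Along the triples $(i,i,a_i)$, the square root of this sum is at least $\|f_1\|-2\|f_2\|$, by Fourier expansion and the triangle inequality. The total is thus $\Omega(\|f\|^2)$. Add a constant number of trivial loops at each vertex to make all eigenvalues nonnegative.

3. Apply (c). Translating a walk gives a walk, so the result is cyclic.

4. Reduce the alphabet using the same tester on every edge. Take a binary code $E$ of relative distance at least $1/4$, long enough to encode both labels and binary relations. Apply (d) to the circuit that accepts precisely the triples $(E(R),E(a),E(b))$ with $(a,b)\in R$. Replace each vertex by a block of bits. For each edge, with constraint $R$, add a copy of the tester on the blocks of its endpoints and on private auxiliary vertices. Hard-wire $E(R)$ into the constraints of this copy.

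   The underlying graph of a copy does not depend on $R$, so the result is cyclic. Given a labeling, decode each block to a nearest encoding of a label. If an edge is violated by the decoded labels, the input of its tester has relative distance at least $1/24$ from the accepted inputs. Thus $\mathrm{unsat}$ drops by at most the factor $24/\kappa$.

Steps 1, 2 and 4 lose factors independent of $t$. For a large constant $t$, a round therefore takes a gap $\delta$ to at least $\min\{2\delta,\alpha\}$, for a constant $\alpha>0$. It preserves satisfiability, never decreases the width, and increases the width by at most a constant factor. Perform $O(\log\log N)$ rounds and then apply Step 1 once more. ∎

### A.2 Hardness of Vertex Cover on Two Rows

A *two-row graph* has a bottom row and a top row, each with vertices at positions $1,\dots,\nu$. Its edges are partitioned into *classes*. Each class is either a non-crossing matching between the rows, or a matching whose edges join consecutive bottom vertices. Let $\tau$ denote the size of a minimum vertex cover.

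**Lemma 9.** *For some constant $\gamma'>0$, the following problem is NP-hard. Given a two-row graph with $m$ edges and $O(\log\nu)$ classes, and an integer $k\le m$, distinguish $\tau\le k$ from $\tau\ge k+\gamma'm$.*

*Proof.* Start with an instance from Lemma 8 that has $m_0$ edges, and form its conflict graph [13]. This graph has a vertex for each edge and each satisfying labeling of its endpoints. Two vertices are adjacent if they disagree on some label. The conflict graph has bounded degree and $O(m_0)$ vertices. Its independence number is the maximum number of satisfiable constraints, so its vertex cover problem has an additive gap $\gamma m_0$.

Group its vertices into blocks according to the triple and the pair of labels, and order each block by the coordinate $y\in\{0,\dots,N-1\}$. Between any two blocks, or within one block, the coordinates of adjacent vertices differ by one of $O(1)$ residues. Split the edges for each residue according to whether they wrap around. This orients the edges and partitions them into $(\log N)^{O(1)}$ *groups*. Within a group, tails are distinct, heads are distinct, and the order of the tails agrees with the order of the heads.

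We reduce the number of groups by subdivision, using an idea from [11]. Number the groups with $p=O(1)$ digits in base $\lceil\log N\rceil$, where $p\ge1$. Let $\prec_0$ order the edges by tail. For $1\le i\le p$, obtain $\prec_i$ by stably sorting $\prec_{i-1}$ on the $i$-th least significant digit of the group number. Similarly, let $\prec_{2p}$ order the edges by head, and obtain $\prec_{2p-1},\dots,\prec_p$ by the same sorts. The two definitions of $\prec_p$ agree.

Replace each edge $e=(u,v)$ by a path $u,w_0(e),\dots,w_{2p}(e),v$. Put the original vertices in the bottom row, in their order. For each $i$, arrange the vertices $w_i(e)$ in one block in the order $\prec_i$. This block goes in the top row if $i$ is even and in the bottom row if $i$ is odd.

Between consecutive blocks, the edges with a given value of the sorted digit form a non-crossing matching. The edges at the original vertices form $O(1)$ such matchings, because the degree is bounded. Finally, replace each $w_1(e)$ by two consecutive, adjacent bottom vertices, the first joined to $w_0(e)$ and the second to $w_2(e)$. The edges inside these pairs form one more class.

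There are $O(\log N)$ classes, and we pad the rows with isolated vertices so that $\nu\ge N$. Each edge has been subdivided $2p+2$ times, which raises $\tau$ by exactly $p+1$ per edge. The additive gap is unchanged and $m=O(m_0)$. Instances with $k>m$ are trivial. ∎

### A.3 Hardness of Euclidean Capacitated Covering

Take a graph from Lemma 9 with classes $1,\dots,K$, and let class $s$ have $m_s$ edges. For a large constant integer $M$, put
$$\mu_s=M^{K-s},\qquad U=2\mu_1 .$$
Since $K=O(\log\nu)$, these numbers are polynomial in $\nu$. All disks will have capacity $U$. The multiplicities $\mu_s$ impose priorities on the classes, an idea related to [7].

Each edge $e$ of class $s$ has three *sites* in the plane. There is an *endpoint site* with $\mu_s$ points for each of its two endpoints, and a *filler site* with $U-\mu_s$ points. There is also a disk $D_e$ for each edge and a disk $D_v$ for each vertex.

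**Lemma 10.** *The sites and disks can be placed in polynomial time so that:*

1. *$D_v$ contains exactly the endpoint sites belonging to $v$;*
2. *$D_e$ contains the three sites of $e$, and every other site in $D_e$ belongs to a class with a smaller index than that of $e$.*

*Proof.* Number the edges of each class $1,2,\dots$ from left to right. Let $b_e$ be the position of the rightmost bottom endpoint of $e$. Let $b'_e$ be the position of its top endpoint, or the number of $e$ if it has none. Summing within the class of $e$, define
$$L_e(x)=\sum_{f<e}\big(x-b_f-\tfrac12\big),\qquad L'_e(x)=\sum_{f<e}\big(x-b'_f-\tfrac12\big).$$
These affine functions have the same slope. On $[0,\nu+1]$ their absolute values are at most $\nu(\nu+1)$.

If $x$ is within $1/4$ of the position of a bottom endpoint of $e$, then $L_e(x)\ge L_f(x)+1/4$ for every other edge $f$ of its class. Indeed, the term $x-b_f-\frac12$ is at least $1/4$ for $f<e$ and at most $-1/4$ for $f\ge e$. The same statement holds for $L'$ at a top endpoint.

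Let $Q=4(\nu+1)^2$, and let $T$ be a large integer. For $e$ in class $s$, define $D_e$ by
$$x^2+y(y-T)\le\Big(1-\frac yT\Big)L_e(x)+\frac yTL'_e(x)+sQ. \tag{3}$$
Since $L'_e-L_e$ is constant, the right side is affine in $(x,y)$. So (3) describes a disk.

The abscissa of an endpoint site is the position of its vertex. The filler site of $e$ is a bottom site with abscissa $b_e+\frac14$. A bottom site of $e$ with abscissa $x$ is placed at $(x,-h/T)$, where
$$h=L_e(x)+sQ-x^2-\tfrac18 .$$
A top site is placed at $(x,T+h/T)$, with $L'_e$ in place of $L_e$ in the definition of $h$.

Substitute a bottom site of $e$ into the inequality for an edge $f$ of class $s'$. The left side minus the right side equals
$$L_e(x)-L_f(x)+(s-s')Q-\tfrac18+O\big((h^2+|h|\nu^2)/T^2\big).$$
For a top site the same formula holds with $L'$. Choose $T$ polynomially large so that the error term and $|h|/T$ are always less than $1/16$ in absolute value. The expression is then negative if $f=e$. It is positive if $f\ne e$ and $s'=s$, and also if $s'<s$. This proves property 2.

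For property 1, let $D_v$ have radius $1/8$ and center $(i,0)$ or $(i,T)$, according to the row of $v$, where $i$ is its position. ∎

All these conditions hold with inverse-polynomial slack. We may therefore take the radii to be rational and the points of each site to be distinct.

**Lemma 11.** *The resulting ECC instance satisfies $m+\tau-\frac{2m}{M-1}\le\mathrm{OPT}\le m+\tau$.*

*Proof.* For the upper bound, select all edge disks and the disks of a minimum vertex cover. Each class is a matching, so a vertex disk contains at most $\sum_s\mu_s\le U$ points and can serve all of them. Each edge disk serves its filler site and at most one endpoint site.

For the lower bound, fix a solution. Call an edge $e$ *bad* if $D_e$ is not selected or if neither of its endpoint disks is selected. Let $e$ be a bad edge of class $s$. In the first case, consider its $U-\mu_s\ge\mu_s$ filler points. In the second case, $D_e$ serves at most $U$ of its $U+\mu_s$ points. In both cases, Lemma 10 shows that at least $\mu_s$ points of $e$ are served by edge disks of classes greater than $s$.

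Those disks have total capacity at most $\sum_{t>s}m_tU$. They must also serve all $\sum_{t>s}m_t(U-\mu_t)$ filler points of classes greater than $s$, because no other disk contains these points. Hence class $s$ has at most $\sum_{t>s}m_t\mu_t/\mu_s$ bad edges. Summing over $s$, there are at most $m/(M-1)$ bad edges in all.

The solution therefore contains at least $m-m/(M-1)$ edge disks. Its vertex disks become a vertex cover after we add one endpoint of each bad edge, so it contains at least $\tau-m/(M-1)$ vertex disks. ∎

Choose $M\ge1+4/\gamma'$. By Lemmas 9 and 11, it is NP-hard to distinguish $\mathrm{OPT}\le m+k$ from $\mathrm{OPT}\ge m+k+\gamma'm/2$. Since $m+k\le2m$, we obtain the following theorem.

**Theorem 2.** *There is a constant $\epsilon_0>0$ such that it is NP-hard to obtain a $(1+\epsilon_0,1)$-approximation for covering points in the plane by disks that all have the same hard capacity.*
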